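\documentclass[a4paper,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\Ai}{Ai}

\title{A short calculation of the supremum norms of\\ Hecke eigenfunctions of quantized cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olofsson calculated the supremum norms of Hecke eigenfunctions of quantized cat
maps when the inverse Planck constant is $N=p^{2k}$ with $p>3$, and deduced the
sharp bound $N^{1/4}$. We give a short proof of these results, with the same
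hypotheses and constants. It rests on an exact identity: near a turning point,
each nonzero value of an eigenfunction is a constant times a single complete
cubic exponential sum modulo $N$.
\end{abstract}

\section{{\large Introduction}}

The quantized cat map of Hannay and Berry \cite{HB} attaches to a hyperbolic
matrix $A\in SL(2,\Z)$ a unitary operator $U_N(A)$ on $L^2(\Z/N\Z)$. Kurlberg and
Rudnick \cite{KR1} placed this operator in a commutative group of Hecke
operators and proved that the joint eigenfunctions equidistribute. For prime
$N$, apart from finitely many primes, the normalized eigenfunctions are also
uniformly bounded \cite{KR2,Ku}.

Olofsson \cite{O1} found that prime powers behave differently. He gave short
arguments for the existence of large eigenfunctions and for an entropy
inequality. His main result, and our subject, is the calculation of supremum
norms for $N=p^{2k}$, $p>3$. The matrix determines a parameter $D$, and each
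eigenfunction a parameter $C$. Suppose that $p\nmid D$. If $CD$ is a nonresidue
modulo $p$, the supremum norm is just below $2/\sqrt{1\pm1/p}$. If $CD$ is a
nonzero square and $k>1$, it is given by an exact formula of size about
$N^{1/6}$. For every $C$ it is at most $N^{1/4}$. These are Theorems 8.1, 8.2
and 8.5 of \cite{O1} (in the arXiv numbering), and Theorems \ref{small},
\ref{large} and \ref{all} below.

The proof in \cite{O1} sorts the solutions of a quadratic congruence by their
valuation. For each valuation it computes the powers of an auxiliary matrix and
follows the coefficients of the eigenfunction along the resulting orbits. This
gives two evaluation formulas, with different kinds of exponential sums, and one
of them divides again according to the parity of $k$.

Two observations make these steps unnecessary. First, the Zak transform of any
state is invariant under dilations congruent to $1$ modulo $p^k$. For an
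eigenfunction it can therefore be read off from a polar decomposition, and each
value near a turning point becomes a sum, with an explicit odd phase, over the
solutions of $u^2\equiv\tau\md{p^k}$. Second, all these solutions satisfy
\[
(u^2-\tau)^2\equiv0\md N ,
\]
and the remainder of an odd series on division by $(u^2-\tau)^2$ is an odd
cubic. So one cubic sum covers all valuations and both parities
(Theorem~\ref{airy}). The bound $N^{1/4}$ then follows by induction, without
a decomposition into old and new forms. Beyond elementary $p$-adic facts and the
modulus of a quadratic Gauss sum, we quote only Weil's bound for a cubic sum
modulo $p$. It is used in \cite{O1} too, and here it is needed only for
Theorem~\ref{all}.

Several ingredients are due to others. The Zak transform \cite{Za}, or lattice
model of the Weil representation, is up to phases the expansion in the basis
$\zeta_x$ of \cite{O1}; see also Knabe \cite{Kn}. Its covariance, its support
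and modulus for an eigenfunction, the recursion for cubic sums, and the passage
from $N$ to $N/p^2$ all occur in \cite{O1}, and we prove them again in the form
we need. Writing a character through the $p$-adic logarithm goes back to
Postnikov \cite{Po}. Kelmer \cite{Ke} treats matrix elements by parametrizing
the Hecke group and applying stationary phase. Theorem~\ref{airy} is an exact
analogue of the cubic normal form of Chester, Friedman and Ursell \cite{CFU},
and $p$-adic Airy functions play a similar role for Whittaker functions in the
work of Assing \cite{As} and Fischer \cite{Fi}. Olofsson later treated general
exponents \cite{O2} and studied the large eigenfunctions further \cite{O3}. We
have not had access to the texts of those two papers, so our comparison of
proofs is with \cite{O1}.

\section{{\large The model}}

Throughout, $p>3$ is prime, $q=p^k$ and $N=q^2$. Let $\Ok$ be the ring of
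$p$-adic integers. For $y\in\Ok$ we write $e(y/p^n)=\exp(2\pi iy'/p^n)$, where
$y'$ is any integer congruent to $y$ modulo $p^n$, and we put
$E(y)=e(2^{-1}y/N)$. States are functions on $\Z/N\Z$, with
$\|\psi\|_2^2=N^{-1}\sum_x|\psi(x)|^2$. The Weil representation $U=U_N$ of
$SL(2,\Z/N\Z)$ acts on the generators
$n_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and
$\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ by
\[
U(n_b)\psi(y)=E(by^2)\psi(y),\qquad
U(\omega)\psi(y)=\frac1q\sum_{z\bmod N}E(2yz)\psi(z).
\]
The Hecke operators are the $U(B)$ with $B$ a linear combination of $I$ and $A$
of determinant $1$ modulo $N$.

As in the calculation in \cite{O1}, the matrix $A$ is assumed not to be upper
triangular modulo $p$. Conjugation by a suitable $n_b$ makes its diagonal
entries equal, and $U(n_b)$ does not change $|\psi|$. So we may take the Hecke
operators to be the $U(h)$ with $h$ in
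\[
H=\left\{\begin{pmatrix}a&bD\\b&a\end{pmatrix}:\ a,b\in\Ok,\ a^2-Db^2=1\right\}
\]
for some $D\in\Ok$. Here we have used that solutions of $a^2-Db^2\equiv1$
modulo a power of $p$ lift to $\Ok$, by Hensel's lemma.

We identify the column vector $v=(\xi,x)\in\Ok^2$ with $\xi+x\sqrt D$ in the
ring $R=\Ok[X]/(X^2-D)$, where $\sqrt D$ denotes the class of $X$. Its norm is
$\Nm(v)=\xi^2-Dx^2$, and $H$ is the group of elements of norm $1$, acting by
multiplication. The reduction $H_p$ of $H$ modulo $p$ has
$p-\bigl(\frac Dp\bigr)$ elements if $p\nmid D$, and $2p$ elements otherwise. By
Hensel's lemma the reduction $H_q$ modulo $q$ has $p^{k-1}|H_p|$ elements. We put
\[
\kappa=\sqrt{\frac{q}{|H_q|}}=
\begin{cases}
\bigl(1-\bigl(\frac Dp\bigr)\frac1p\bigr)^{-1/2}&\text{if }p\nmid D,\\[2pt]
2^{-1/2}&\text{if }p\mid D.
\end{cases}
\]

\section{{\large Hecke eigenfunctions on phase space}}

\begin{define}
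The Zak transform of a state $\psi$ is the function on $\Ok^2$ given by
\[
F(\xi,x)=\frac1q\sum_{\substack{y\bmod N\\ y\equiv x\md q}}\psi(y)\,E\bigl(\xi(x-2y)\bigr).
\]
\end{define}

\begin{lemma}\label{zak}
For $k\ge0$ the Zak transform is a bijection from the states onto the functions
satisfying
\begin{equation}\label{per}
F(\xi+qs,x+qt)=E\bigl(q(t\xi-sx)\bigr)F(\xi,x)\qquad(s,t\in\Ok).
\end{equation}
The transform of $U(B)\psi$ is $v\mapsto F(B^{-1}v)$, and
\begin{equation}\label{inv}
\psi(x)=\sum_{\xi\bmod q}F(\xi,x)E(\xi x),\qquad
\sum_{v\bmod q}|F(v)|^2=q\|\psi\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The definition gives \eqref{per}. It also shows that $F(\xi,x)E(\xi x)$ is the
$\xi$-th Fourier coefficient of $t\mapsto\psi(x+qt)$ on $\Z/q\Z$, so \eqref{inv}
is Fourier inversion and Parseval's identity. Thus the transform is injective.
It is onto because the solutions of \eqref{per} form a space of dimension at
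most $q^2$.

If $y\equiv x\md q$, then $y^2\equiv-x(x-2y)\md N$. Hence $U(n_b)\psi$ has
transform $F(\xi-bx,x)$. The transform of $U(\omega)\psi$ is
\[
\frac1{q^2}\sum_z\psi(z)\sum_{y\equiv x\,(q)}E\bigl(2y(z-\xi)+\xi x\bigr)
=\frac1q\sum_{z\equiv\xi\,(q)}\psi(z)E\bigl(-x(\xi-2z)\bigr)=F(-x,\xi).
\]
This proves the claim about $U(B)$ for the generators, and so for all $B$.
\end{proof}

Taking $(s,t)$ proportional to $(\xi,x)$ in \eqref{per} gives the dilation
invariance
\begin{equation}\label{dil}
F(\rho v)=F(v)\qquad(\rho\in1+q\Ok).
\end{equation}

From now on $k\ge1$, and $\psi$ is a Hecke eigenfunction with $\|\psi\|_2=1$. By
Lemma~\ref{zak}, $F(hv)=\chi(h)F(v)$ for a character $\chi$ of $H$ that depends
only on $h$ modulo $N$. The map $\theta\mapsto\exp(\theta\sqrt D)$ is a
homomorphism from $p\Ok$ to $H$, and its composition with $\chi$ is trivial on
$N\Ok$. So there is a $C\in\Ok$ such that
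\begin{equation}\label{char}
\chi\bigl(\exp(\theta\sqrt D)\bigr)=E(-C\theta)\qquad(\theta\in p\Ok).
\end{equation}

\begin{lemma}\label{conic}
The function $F$ vanishes outside the conic $\Nm(v)\equiv-C\md q$. If
$p\nmid C$, then $|F|=\kappa$ on this conic. If $p\nmid D$, then
$|F(v)|\le\kappa$ for all $v\not\equiv0\md p$. In either case,
\begin{equation}\label{two}
|\psi(x)|\le2\kappa\qquad\text{whenever }Dx^2\not\equiv C\md p.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $N$, the element $h=\exp(q\sqrt D)$ equals $1+q\sqrt D$ and sends
$(\xi,x)$ to $(\xi+qDx,x+q\xi)$. So \eqref{char} and \eqref{per} give
$E(-qC)F(v)=E(q\Nm(v))F(v)$, which is the first claim.

The function $|F|$ is defined modulo $q$ and constant on $H_q$-orbits. By
\eqref{inv} it is at most $\kappa$ on a free orbit, with equality if that orbit
is its whole support. If $p\nmid C$, the conic is a coset of $H_q$ in
$(R/qR)^\times$, hence one free orbit. If $p\nmid D$, every
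$v\not\equiv0\md p$ has a free orbit. Indeed, suppose that $h=a+b\sqrt D$ fixes
$v$ modulo $q$. Then $2-2a=\det(h-I)\equiv0$, so $b(Dx,\xi)\equiv(h-I)v\equiv0$
and $b\equiv0$.

Finally, if $Dx^2-C$ is a unit, it has at most two square roots $\xi$ modulo
$q$, and they are units. So \eqref{two} follows from \eqref{inv}.
\end{proof}

\begin{remark*}
The value $F(v)$ is a nonzero multiple of $\langle\psi,\zeta_v\rangle$, in the
notation of \cite{O1}. So the first claim says that $\psi$ lies in the space
called $V_C$ there, and the two meanings of $C$ agree modulo $q$.
\end{remark*}

\section{{\large Values near a turning point}}

It remains to understand the $x$ with $Dx^2\equiv C\md p$, over which the two
branches of the conic meet modulo $p$.

\begin{define}
For a fixed $\alpha\in\Ok^\times$, and for $n\ge0$ and $t\in\Ok$, let
\[
\Ai_n(t)=p^{-n/2}\sum_{z\bmod p^n}e\left(\frac{\alpha z^3+tz}{p^n}\right),
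\qquad A_{\alpha,n}=\max_t|\Ai_n(t)|.
\]
\end{define}

For $f\in\Ok[z]$ and $1\le j\le n/2$ we have
$f(z+p^{n-j}w)\equiv f(z)+p^{n-j}wf'(z)$ modulo $p^n$. Summing over $w$ gives the
usual stationary phase identity
\begin{equation}\label{stat}
\sum_{z\bmod p^n}e\left(\frac{f(z)}{p^n}\right)
=p^j\sum_{\substack{z\bmod p^{n-j}\\ f'(z)\equiv0\md{p^j}}}e\left(\frac{f(z)}{p^n}\right).
\end{equation}

\begin{thm}\label{airy}
Suppose that $Dx^2\equiv C\not\equiv0\md p$, and take $\alpha=36CD$. Then either
$\psi(x)=0$, or $|\psi(x)|=\kappa|\Ai_{2k}(t)|$ for some $t\in\Ok$. If
$Dx^2\equiv C\md q$, then
\[
|\psi(x)|=\kappa\,\bigl|\Ai_{2k}\bigl(3(C-Dx^2)\bigr)\bigr|.
\]
\end{thm}

\begin{proof}
Let $x_0\equiv x\md p$ solve $Dx_0^2=C$, and put $v_0=x_0\sqrt D$, so that
$|F(v_0)|=\kappa$. Substitute $\xi=Dxu$ in \eqref{inv}. The point $(\xi,x)$ is on
the conic exactly when
\begin{equation}\label{u}
Dx^2(1-Du^2)\equiv C\md q,
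\end{equation}
and this forces $p\mid u$. Separating the even and odd terms of
$\log(1+u\sqrt D)$, we get the polar decomposition
\[
\xi+x\sqrt D=x\sqrt D\,(1+u\sqrt D)=\rho\,\exp\bigl(u\,g(u^2)\sqrt D\bigr)\,v_0,
\]
where
\[
\rho=\frac{x}{x_0}\sqrt{1-Du^2}\in1+p\Ok,\qquad
g(w)=\sum_{j\ge0}\frac{D^jw^j}{2j+1}.
\]
Condition \eqref{u} says that $\rho^2\equiv1\md q$, so $\rho\equiv1\md q$. Hence
\eqref{inv}, \eqref{dil} and \eqref{char} give
\begin{equation}\label{sum}
\psi(x)=F(v_0)\sum_uE\bigl(Dx^2u-Cu\,g(u^2)\bigr),
\end{equation}
summed over the solutions of \eqref{u} modulo $q$. If there are none, then
$\psi(x)=0$. Otherwise let $\tau\in p^2\Ok$ be the square of one solution, so that
\eqref{u} becomes $u^2\equiv\tau\md q$.

Since $N$ divides $(u^2-\tau)^2$, we may replace $g$ by its tangent line at
$\tau$:
\[
u\,g(u^2)\equiv u\bigl(g(\tau)+g'(\tau)(u^2-\tau)\bigr)\md N .
\]
The denominators do no harm. For $j\ge2$, the error in the $j$-th term is
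$D^ju(u^2-\tau)^2/(2j+1)$ times an integral form of degree $j-2$ in $u^2$ and
$\tau$, so it lies in $Np^{2j-3}(2j+1)^{-1}\Ok\subseteq N\Ok$. Likewise
$g(\tau)\in\Ok$ and $g'(\tau)\equiv D/3\md p$. So the phase in \eqref{sum} is
congruent modulo $N$ to
\[
f(u)=\lambda u^3+\mu u,\qquad
\lambda=-Cg'(\tau),\quad \mu=Dx^2-Cg(\tau)+C\tau g'(\tau),
\]
and $\lambda\equiv-CD/3\md p$ is a unit. From
$g(\tau)+2\tau g'(\tau)=(1-D\tau)^{-1}$ and \eqref{u} we get
\[
3\lambda\tau+\mu=Dx^2-\frac{C}{1-D\tau}\equiv0\md q .
\]
Thus $f'(u)\equiv3\lambda(u^2-\tau)\md q$, and \eqref{sum} runs over precisely
the zeros of $f'$ modulo $q$. Reading \eqref{stat} from right to left, we find
\[
\psi(x)=\frac{F(v_0)}q\sum_{u\bmod N}E(\lambda u^3+\mu u).
\]
By Hensel's lemma there is a $\gamma\equiv-6\md p$ with
$\lambda\gamma^3/2=36CD$. The substitution $u=\gamma z$ now gives
$\psi(x)=F(v_0)\Ai_{2k}(\gamma\mu/2)$. If $Dx^2\equiv C\md q$ we can take
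$\tau=0$, and then $\gamma=-6$ and $\mu=Dx^2-C$.
\end{proof}

\section{{\large The maximum of a cubic sum}}

Weil's bound \cite{We} states that
$\bigl|\sum_{z\bmod p}e(f(z)/p)\bigr|\le(d-1)\sqrt p$ for a polynomial $f$ over
$\Z/p\Z$ of degree $d$ prime to $p$. In particular $A_{\alpha,1}\le2$. Clearly
$A_{\alpha,0}=1$.

\begin{lemma}\label{cubic}
Write $n=3m+l$ with $l\in\{0,1,2\}$. Then $A_{\alpha,n}=p^{m/2}A_{\alpha,l}$, and
this maximum is attained at some $t$ divisible by $p^{2m}$. Moreover
$1\le A_{\alpha,l}\le2$.
\end{lemma}

\begin{proof}
By Parseval's identity $|\Ai_n|^2$ has mean $1$, so $A_{\alpha,n}\ge1$ for all
$n$. Let $n\ge2$ and $f(z)=\alpha z^3+tz$.

If $p\nmid t$, use \eqref{stat} with $j=\lfloor n/2\rfloor$. There are at most two
zeros of $f'$ modulo $p^j$, and each lifts to a zero $z_0\in\Ok^\times$. As
$3j\ge n$, we have $f(z_0+p^jw)\equiv f(z_0)+3\alpha z_0p^{2j}w^2\md{p^n}$. The
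sum over $w$ modulo $p^{n-2j}$ is a single term or a quadratic Gauss sum modulo
$p$, so its modulus is $p^{n/2-j}$. Hence $|\Ai_n(t)|\le2$.

If $t=ps$, use \eqref{stat} with $j=1$. Only $z=pw$ contributes, and
\[
\Ai_n(ps)=p^{1-n/2}\sum_{w\bmod p^{n-2}}e\left(\frac{p\alpha w^3+sw}{p^{n-2}}\right).
\]
For $n=2$ this is $1$, so $A_{\alpha,2}\le2$. Let $n\ge3$. If $p\nmid s$, the sum
vanishes, because $w\mapsto p\alpha w^3+sw$ permutes the residues. If $s=pt'$,
the formula reads
\[
\Ai_n(p^2t')=\sqrt p\,\Ai_{n-3}(t').
\]
Since $\sqrt p\,A_{\alpha,n-3}\ge\sqrt5>2$, the maximum occurs in this last case,
and induction on $m$ finishes the proof.
\end{proof}

\section{{\large The supremum norms}}

Recall that $N=p^{2k}$ with $p>3$, and that $\psi$ is a normalized Hecke
eigenfunction with parameter $C$.

\begin{thm}\label{small}
Let $p\nmid C$. If $\bigl(\frac{CD}p\bigr)\ne1$, or if $k=1$, then
\[
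2\kappa\left(1-\frac{\pi^2}{8N}\right)\le\|\psi\|_\infty\le2\kappa .
\]
\end{thm}

\begin{proof}
Under either hypothesis $Dx^2-C$ never has more than two square roots modulo
$q$. So the upper bound follows from \eqref{inv} and Lemma~\ref{conic}.

The conic modulo $p$ is nonempty, as $F\ne0$, so it has $|H_p|\ge4$ points. At
most two of them have $\xi\equiv0$. Hence for some $x$ the number $Dx^2-C$ is the
square of a unit $\xi$. By \eqref{per} and \eqref{inv},
\[
\psi(x+qt)=c_+e(\xi t/q)+c_-e(-\xi t/q),\qquad|c_\pm|=\kappa .
\]
As $e(2\xi t/q)$ runs through all $q$-th roots of unity, some $t$ brings the
arguments of the two terms within $\pi/q$ of each other. Then
$|\psi(x+qt)|\ge2\kappa\cos(\pi/2q)\ge2\kappa(1-\pi^2/8N)$.
\end{proof}

\begin{remark*}
This includes the ramified case $p\mid D$ \cite[Theorem 8.3]{O1}, where
$2\kappa=\sqrt2$. The alignment of the two phases is the argument of \cite{O1}.
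\end{remark*}

\begin{thm}\label{large}
If $\bigl(\frac{CD}p\bigr)=1$ and $k>1$, then
\[
\|\psi\|_\infty=\kappa A_{36CD,2k}=\kappa\times
\begin{cases}
p^{k/3}&\text{if }k\equiv0\md3,\\
A_{36CD,2}\;p^{k/3-1/3}&\text{if }k\equiv1\md3,\\
A_{36CD,1}\;p^{k/3-1/6}&\text{if }k\equiv2\md3.
\end{cases}
\]
\end{thm}

\begin{proof}
The second equality is Lemma~\ref{cubic}, with $m=\lfloor2k/3\rfloor$. Since
$k>1$, we have $m\ge1$ and $2m\ge k$. The first of these gives $A_{36CD,2k}>2$,
so \eqref{two} and Theorem~\ref{airy} show that
$\|\psi\|_\infty\le\kappa A_{36CD,2k}$. The second shows that $|\Ai_{2k}|$ is
maximal at some $t$ divisible by $q$. By Hensel's lemma we can solve
$3(C-Dx^2)=t$, and Theorem~\ref{airy} gives equality at this $x$.
\end{proof}

\begin{remark*}
Rescaling $z$ shows that $A_{\alpha,n}$ depends only on the class of $\alpha$
modulo cubes of units. So for given $N$ and $D$ the norms in
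Theorem~\ref{large} take at most three values, and only one if
$p\equiv2\md3$.
\end{remark*}

\begin{thm}\label{all}
If $p\nmid D$, every normalized Hecke eigenfunction satisfies
$\|\psi\|_\infty\le N^{1/4}$, and equality holds for at least one of them.
\end{thm}

\begin{proof}
We use induction on $k$, the bound being trivial for $N=1$. Note that
$2\kappa\le\sqrt p$, because $p\ge5$. If $p\nmid C$, the last two theorems and
Lemma~\ref{cubic} give $\|\psi\|_\infty\le2\kappa p^{m/2}\le\sqrt q$, since
$m=\lfloor2k/3\rfloor\le k-1$.

Let $p\mid C$. At units $x$ we have $|\psi(x)|\le2\kappa\le\sqrt q$ by
\eqref{two}. For the other points, consider $F_1(v)=F(pv)$. It satisfies
\eqref{per} for the modulus $N/p^2$, and $F_1(hv)=\chi(h)F_1(v)$. By
Lemma~\ref{zak} it is the transform of a state $\psi_1$ modulo $N/p^2$, which is
zero or a Hecke eigenfunction. By \eqref{inv}, $(q/p)\|\psi_1\|_2^2\le q$. Every
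point $(\xi,px)$ of the conic has $p\mid\xi$, so \eqref{inv} also gives
$\psi(px)=\psi_1(x)$. By induction,
\[
|\psi(px)|\le\sqrt{q/p}\;\|\psi_1\|_2\le\sqrt q .
\]

For equality, let $F$ be $\sqrt q$ times the indicator function of $q\Ok^2$. It
satisfies \eqref{per} and is invariant under all of $SL(2,\Ok)$. By \eqref{inv} it
is the transform of a normalized Hecke eigenfunction, equal to $\sqrt q$ on the
multiples of $q$ and to $0$ elsewhere.
\end{proof}

\begin{remark*}
Theorem~\ref{all} says that the probabilities $|\psi(x)|^2/N$ are at most
$N^{-1/2}$. As noted in \cite{O1}, their Shannon entropy is then at least
$\frac12\log N$, with equality for the last example.
\end{remark*}

\begin{remark*}
The remaining evaluation in \cite[Theorem 8.4]{O1} can also be read off. Let
$p\mid C$ and $D=\delta^2$ with $\delta\in\Ok^\times$, and suppose that $F$ is
supported where $\xi\equiv\delta x\not\equiv0\md p$. This part of the conic is
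parametrized by the unit $\xi+\delta x$ modulo $q$, on which $H_q$ acts simply
transitively. So $|F|=\kappa$ there. It has one point over each unit $x$ and
none over the other $x$. Hence $|\psi|$ equals $\kappa$ on the units and vanishes
elsewhere.
\end{remark*}

\end{document}
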